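# Bell nonlocality of a split Bose-Einstein condensate without single-atom resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Splitting a spin-squeezed Bose-Einstein condensate has produced an Einstein-Podolsky-Rosen (EPR) paradox between two many-atom systems. The stronger step, a Bell test on such a state, was thought to call for single-atom detection or additional nonlinear operations. We prove that it needs neither. For all large atom numbers $N$, one twisting pulse, a 50:50 splitting, local spin rotations and atom counting violate a Bell inequality by a margin independent of $N$. The violation survives counting errors of order $N^{1/3}$ atoms and the loss of order $N^{2/3}$ atoms. With a fixed number of further pulses before the splitting, the same measurements approach the Tsirelson bound $2\sqrt2$ while tolerating errors of order $\sqrt N$ and a constant fractional loss. No state tolerates counting noise of higher order. The results are analytical and asymptotic in $N$.

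## I. Introduction

Quantum correlations conflict with local realism in two ways. In the EPR paradox [1], a distant observer predicts complementary quantities better than the uncertainty relation permits locally. This excludes local models in which the predicted system is described by a quantum state. Violating a Bell inequality [2] excludes all local hidden-variable models and is strictly stronger [3].

Colciaghi *et al.* [4] observed the EPR paradox between two Bose-Einstein condensates (BECs) of about 700 atoms each, obtained by splitting a spin-squeezed state. Bell correlations have been certified within single clouds [5], and a Bell violation has been reported for pairs of atoms [6]. To our knowledge, no Bell test between two separated many-atom condensates has been performed.

The obstacle is that a squeezed state and collective spin measurements are both usually treated as Gaussian, and the Wigner function then supplies a local model [7]. Reference [4] accordingly points to non-Gaussian resources such as single-atom resolving detection. The closest theoretical work, by Oudot *et al.* [8], found a violation for the split spin-squeezed state only with parity measurements, and suggested that these might be necessary. An error of one atom reverses a parity.

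Other proposals change the state or the operations. Sign binning works for two-axis two-spin squeezed states, but the violation diminishes with $N$ [9]. Some schemes use nonlinear interactions after the splitting [10, 11]. Reid [12] and Gallego and Dakić [13] showed that violations can survive macroscopic counting noise, of order $\sqrt N$, and comb-like states give large violations with homodyne detection [14, 15]. These results start from specially entangled non-Gaussian states of two systems. In Ref. [4], all entanglement comes from dividing one condensate, and only rotations and counting follow.

In this work we show that this restricted setting suffices for a Bell test, with detectors whose absolute error grows without bound as $N$ increases. We first treat the ordinary spin-squeezed state. We then construct a state that reaches both the largest violation of the Clauser-Horne-Shimony-Holt (CHSH) inequality and the best possible noise scaling.

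## II. Proposed sequence

We consider $N$ two-level atoms in one spatial mode, with collective spin $\hat{\mathbf S}$. Let $|0\rangle$ and $|1\rangle$ be the eigenstates of $\sigma_x$ with eigenvalues $+1$ and $-1$, with phases such that $\langle0|\sigma_z|1\rangle=1$ and $\langle0|\sigma_y|1\rangle=i$. Coherent spin states on the equator are written $|w\rangle^{\otimes N}$, where

$$|w\rangle=e^{iw\sigma_z}|0\rangle=\cos w\,|0\rangle+i\sin w\,|1\rangle .$$

Starting from $|0\rangle^{\otimes N}$, a state $|\Psi\rangle$ is prepared by rotations and one-axis twisting pulses $e^{-i\mu\hat S_z^2}$ [16]. The splitting then puts every atom in an equal superposition of the locations $A$ and $B$, regardless of its spin.

A measurement setting is a Hermitian $2\times2$ matrix $h$ with eigenvalues $\lambda_1,\lambda_2$. The observer rotates the eigenvectors of $h$ into the two detected levels, counts their populations, and records $\lambda_1N_1+\lambda_2N_2$. This is the sum of $h$ over the atoms at that location.

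The observers independently choose $a,b\in\{0,1\}$, measure $h_a$ and $h_b$, and obtain outcomes $A_a$ and $B_b$. Averaging over the location of each atom shows that the sum $Y_{ab}=A_a+B_b$ has the characteristic function

$$\langle e^{i\varepsilon Y_{ab}}\rangle=\langle\Psi|M^{\otimes N}|\Psi\rangle,\qquad M=\tfrac12\left(e^{i\varepsilon h_a}+e^{i\varepsilon h_b}\right).\tag{1}$$

This identity is exact and includes the fluctuations of the local atom numbers.

We allow two imperfections:

- Each of the four counts has an error of mean absolute value at most $\sigma$. The errors may be biased and correlated.
- After the preparation, each atom is lost independently with probability $q\le1/2$. The observers divide their outcomes by $1-q$.

For all settings used below, the imperfect sum $Y'_{ab}$ and the ideal sum can be defined on one probability space such that (Appendix A)

$$\langle|Y'_{ab}-Y_{ab}|\rangle\le12\Delta,\qquad\Delta\equiv\sigma+\sqrt{qN}.\tag{2}$$

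No runs are discarded.

## III. Bell criteria

Like the EPR criterion, our criterion is built from inference errors. Estimating $B_b$ by $c_{ab}-A_a$ leaves the error $D_{ab}=c_{ab}-Y_{ab}$. We choose constants with $c_{11}=c_{01}+c_{10}-c_{00}$.

In a local model all four outcomes are defined in every run, and $D_{11}=D_{01}+D_{10}-D_{00}$. For any function $f\ge0$ with $f(y+y')\le f(y)+f(y')$, such a model therefore obeys

$$\mathcal E_{\rm Bell}\equiv\frac{\langle f(D_{01})\rangle+\langle f(D_{10})\rangle+\langle f(-D_{00})\rangle}{\langle f(D_{11})\rangle}\ge1,\tag{3}$$

whenever the denominator is nonzero. This belongs to the known family of distance-based Bell inequalities [17]. It assumes neither an uncertainty relation nor calibrated detectors.

The CHSH inequality [18] is a special case. Let $d(y)$ be the distance from $y$ to the nearest multiple of a period $P$, and absorb $c_{ab}$ into local offsets of the outcomes. With a shared offset $u$, uniform in $[0,P)$, the observers output $\operatorname{sgn}\sin[2\pi(u+A_a)/P]$ and $\operatorname{sgn}\sin[2\pi(u-B_b)/P]$. These bits have the correlators

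$$E_{ab}=1-\frac4P\langle d(D_{ab})\rangle=\frac8{\pi^2}\sum_{n=1,3,\dots}\frac{\langle\cos(2\pi nD_{ab}/P)\rangle}{n^2}.\tag{4}$$

For $f=d$, Eq. (3) becomes

$$\mathcal B\equiv E_{00}+E_{01}+E_{10}-E_{11}\le2.$$

## IV. Violation with a spin-squeezed condensate

We take the state produced by one twisting pulse,

$$|\Psi\rangle=e^{-i\mu\hat S_z^2}|0\rangle^{\otimes N},\qquad\mu=2\tau N^{-5/6},\tag{5}$$

with $\tau$ constant. For large $N$ this is shorter than the pulse of optimal squeezing, $\mu\sim N^{-2/3}$ [16]. The settings are

$$h_a=\cos\nu\,\sigma_z+\sin\nu\,\sigma_y+a(1-\sigma_x),\qquad\tan\nu=-\frac1{N\mu},\tag{6}$$

with $|\nu|<\pi/2$. Setting 0 measures the squeezed component. Setting 1 measures along an axis tilted from it by $45^\circ$ towards $-x$, which leaves about 15% and 85% of the local atoms in the two levels. Every population that is counted is thus proportional to $N$.

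In Eq. (3) we use a capped one-sided error,

$$f(y)=\min\{\max(y/N^{1/3},0),\,W\},\tag{7}$$

which is subadditive. The offsets are $c_{01}=c_{10}=2^{1/3}N^{1/3}$ and $c_{00}=\tau^{-1/2}N^{1/3}$.

**Theorem 1.** *There are positive constants $\tau$, $W$, $\kappa$ and $N_0$ such that, for all $N\ge N_0$ and all $\Delta\le\kappa N^{1/3}$, the state (5) and the settings (6) give*

$$\mathcal E_{\rm Bell}\le0.93 .$$

*The denominator in Eq. (3) stays above a positive constant. With a period $P\propto N^{1/3}$, the same outcomes also violate the CHSH inequality by a margin independent of $N$.*

Since $f$ is bounded, the number of runs needed for a given statistical significance does not grow with $N$.

The proof has two steps. Appendix B shows that $Y_{ab}/N^{1/3}$ converges in distribution to the observable

$$X_g=\hat x+g\hat p^2,\qquad g=a+b,\qquad[\hat x,\hat p]=i,\tag{8}$$

measured in a pure Gaussian state with $\Delta p=\tau$ and $\Delta x=1/(2\tau)$. The quadratic term comes from the curvature of the Bloch sphere, which the usual Gaussian treatment drops. The anti-squeezing makes this term as large as the squeezed fluctuations.

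For large $\tau$, the density of $X_1$ or $X_2$ near its lower edge is a squared Airy function. In atom numbers, its fringes are of order $N^{1/3}$ wide. Appendix C then shows that, for large $\tau$ and $W$, the criterion approaches

$$\frac{2G(2^{1/3})}{G(2)}=0.923\ldots,\qquad G(s)\equiv\int_{-\infty}^s(s-y)\,\mathrm{Ai}^2(-y)\,dy.\tag{9}$$

If $\hat x$ and $\hat p$ were classical variables, $G$ would be proportional to $s^{3/2}$ and this ratio would be exactly 1. The violation is due to the fringes.

Two ideas here have precedents. Bell studied correlations that depend only on the sum of two settings, for a state with a negative Wigner function [7]. Gottesman, Kitaev and Preskill observed that displaced photon counting can produce a cubic phase, with a resolution requirement on the scale $n^{1/3}$ for $n$ photons [19]. Theorem 1 shows that this weak non-Gaussianity of noisy counting is enough to make a split squeezed state violate a Bell inequality.

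## V. Violation at the projection-noise scale

More elaborate preparation of the unsplit condensate gives a much stronger violation. Consider a comb of $K$ coherent spin states with spacing parameter $\ell\ge2$,

$$|\Phi_N\rangle\propto\sum_{j=1}^K\zeta_j\,|j\ell/\sqrt N\rangle^{\otimes N},\qquad\zeta_j=\begin{cases}1,&j\text{ even},\\e^{i\pi/4},&j\text{ odd}.\end{cases}\tag{10}$$

We use the settings and period

$$h_a=\sigma_z+(2a-1)\frac{\pi}{2\ell^2}\,\sigma_y,\qquad P=\frac{2\pi\sqrt N}{\ell},\tag{11}$$

with $c_{ab}=0$. The alternating phase plays the role of the non-Clifford phase in Bell tests with grid states [15]. Here a single comb is divided between the observers, and the second input of the splitter is empty.

**Theorem 2.** *For every $\delta>0$ there are $K$, $\ell$, $\kappa>0$ and $N_0$ such that, for all $N\ge N_0$ and all $\Delta\le\kappa\sqrt N$, the state (10) gives*

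$$\mathcal B\ge2\sqrt2-\delta .$$

*The same bound holds for a state prepared from $|0\rangle^{\otimes N}$ by a number of pulses independent of $N$. These are rotations and twisting pulses of both signs, with $|\mu|=O(N^{-1/2})$.*

The condition on $\Delta$ allows counting errors equal to a fixed fraction of the projection noise, together with a fixed fractional loss. The proof in Appendix D is quantitative in $K$ and $\ell$. For example, $K=12$ and $\ell=6$ give $\mathcal B>2.19$ for large $N$ and ideal detection.

The scaling $\sqrt N$ cannot be improved. The following bound is a quantitative form of the coarse-graining argument of Kofler and Brukner [20], and is proved in Appendix E.

**Proposition 3.** *Let each count carry independent Gaussian noise of standard deviation $\sigma$. For any state of two two-component condensates with at most $N$ atoms in total, and any measurement axes, the statistics are within total variation distance $\sqrt{(N+2)/\pi}/\sigma$ of a local model. In particular, for every binning,*

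$$\mathcal B\le2+\frac8\sigma\sqrt{\frac{N+2}\pi}.$$

## VI. Conclusions

The operations with which Ref. [4] demonstrated the EPR paradox suffice to exclude all local hidden-variable models at large $N$. The parity measurements of Ref. [8] are not necessary, and the tolerable counting error for the spin-squeezed state rises from below one atom to order $N^{1/3}$. For a suitably prepared condensate it rises to the optimal order $\sqrt N$, with a CHSH value arbitrarily close to the quantum maximum.

These are theoretical results for ideal single-mode preparation and rotations. We have not computed $N_0$ or optimized $\kappa$, and we do not claim a violation at the parameters of Ref. [4]. Theorem 1 uses large $\tau$ and hence strong squeezing. The events that contribute to its criterion have probability of order $1/\tau$, and its CHSH margin is very small. Theorem 2 requires reversible twisting and precise small rotations. The smallest atom number at which either scheme works remains open, as does the optimality of the exponent $1/3$ for squeezed states.

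## Appendix A: Counting noise and atom loss

The eigenvalues of the settings (6) are $a\pm\sqrt{1+a^2}$. Those of the settings (11) have modulus at most $\sqrt2$. In both cases $|\lambda_1|+|\lambda_2|\le2\sqrt2$ and $\|h\|\le1+\sqrt2$. The counting errors therefore change $Y_{ab}$ on average by at most

$$2\cdot\frac{2\sqrt2\,\sigma}{1-q}\le12\sigma.$$

To treat loss, imagine that every atom, lost or not, is measured in the basis chosen at its location. This does not alter the statistics of the surviving atoms. Call the results $y_i$, so that $Y_{ab}=\sum_iy_i$. The rescaled sum over survivors is $\sum_i\xi_iy_i/(1-q)$, where the $\xi_i\in\{0,1\}$ have mean $1-q$ and are independent of each other and of the $y_i$.

Conditioned on the $y_i$, this sum has mean $Y_{ab}$ and variance

$$\frac q{1-q}\sum_iy_i^2\le2(1+\sqrt2)^2qN\le16\,qN.$$

Its mean absolute deviation from $Y_{ab}$ is thus at most $4\sqrt{qN}$. Adding the two contributions proves Eq. (2) for every state.

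## Appendix B: Spin distributions of the twisted state

We prove that, for fixed $\tau$ and $k$ and with $\varepsilon=kN^{-1/3}$,

$$\lim_{N\to\infty}\langle e^{i\varepsilon Y_{ab}}\rangle=e^{-k^2/8\tau^2+igk^3/12}\int\frac{dp}{\sqrt{2\pi}\,\tau}\,e^{-p^2/2\tau^2+igkp^2}.\tag{B1}$$

**Regularization.** Fix $\eta>0$ and define $\beta$ by $1/\beta=\eta N^{2/3}-i/\mu$. Then $\operatorname{Re}\beta>0$, $|\beta-i\mu|\le\eta N^{2/3}\mu^2$, and $|\beta|/\mu\to1$. Set

$$|\Psi_\eta\rangle=e^{-\beta\hat S_z^2}|0\rangle^{\otimes N}=\frac1{\sqrt{\pi\beta}}\int dw\,e^{-w^2/\beta}\,|w\rangle^{\otimes N}.$$

The initial state has $\langle\hat S_z^4\rangle\le3N^2/16$, so

$$\|\Psi_\eta-\Psi\|\le|\beta-i\mu|\,\langle\hat S_z^4\rangle^{1/2}\le\sqrt3\,\eta\tau^2 .$$

Both vectors have norm at most 1, and $\|M\|\le1$. Replacing $\Psi$ by $\Psi_\eta$ therefore changes Eq. (1) by at most $2\sqrt3\,\eta\tau^2$, uniformly in $N$. We may take $N\to\infty$ first and $\eta\to0$ afterwards.

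With $s=(w+w')/2$ and $r=w-w'$,

$$\langle\Psi_\eta|M^{\otimes N}|\Psi_\eta\rangle=\iint\frac{ds\,dr}{\pi|\beta|}\,e^{-\eta N^{2/3}(2s^2+r^2/2)+2isr/\mu}\,\langle w'|M|w\rangle^N.\tag{B2}$$

The region where $|w|$ or $|w'|$ exceeds $N^{-1/3}\ln N$ contributes at most a power of $N$ times $e^{-\eta\ln^2N}$, which tends to zero. In the remaining region we write $O_m$ for terms bounded by a constant times $(N^{-1/3}\ln N)^m$.

**Expansion.** In the basis $|0\rangle,|1\rangle$,

$$h_a=\begin{pmatrix}0&e^{i\nu}\\e^{-i\nu}&2a\end{pmatrix},\qquad h_a^2=\begin{pmatrix}1&2ae^{i\nu}\\2ae^{-i\nu}&1+4a^2\end{pmatrix},$$

and $(h_a^3)_{00}=2a$. Hence

$$\begin{aligned}M_{00}&=1-\varepsilon^2/2-ig\varepsilon^3/6+O_4,\\M_{01}&=e^{i\nu}(i\varepsilon-g\varepsilon^2/2)+O_3,\\M_{10}&=e^{-i\nu}(i\varepsilon-g\varepsilon^2/2)+O_3,\\M_{11}&=1+ig\varepsilon+O_2.\end{aligned}$$

We insert these into

$$\begin{aligned}\langle w'|M|w\rangle={}&M_{00}\cos w\cos w'+M_{11}\sin w\sin w'\\&+iM_{01}\sin w\cos w'-iM_{10}\cos w\sin w'.\end{aligned}$$

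Using $we^{i\nu}-w'e^{-i\nu}=r\cos\nu+2is\sin\nu$ and $ww'=s^2-r^2/4$, we obtain

$$\begin{aligned}\ln\langle w'|M|w\rangle={}&-\tfrac12(r+\varepsilon\cos\nu)^2-\tfrac12\varepsilon^2\sin^2\nu-2i\varepsilon s\sin\nu\\&+ig\left[\varepsilon s^2-\frac{\varepsilon r^2}4-\frac{\varepsilon^2r}2-\frac{\varepsilon^3}6\right]+O_4+|\nu|\,O_3.\end{aligned}\tag{B3}$$

Since $\nu=O(N^{-1/6})$, the remainders multiplied by $N$ tend to zero uniformly.

**Limit.** Substitute $s=N^{-1/3}p$ and $r=-\varepsilon\cos\nu+N^{-1/2}v$. The phases in Eqs. (B2) and (B3) that are linear in $s$ combine to

$$\frac{ipv}\tau-2i\varepsilon s\left(\frac{\cos\nu}\mu+N\sin\nu\right).$$

The bracket vanishes by the choice of $\nu$. The prefactor, including the Jacobian $N^{-5/6}$, tends to $1/(2\pi\tau)$. For fixed $p$ and $v$,

$$\tfrac12N\varepsilon^2\sin^2\nu\to\frac{k^2}{8\tau^2},$$

and $N$ times the square bracket in Eq. (B3) tends to

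$$kp^2+k^3\left(-\tfrac14+\tfrac12-\tfrac16\right)=kp^2+\frac{k^3}{12}.$$

The modulus of the integrand is at most a constant times $e^{-2\eta p^2-v^2/2}$. By dominated convergence, Eq. (B2) tends to

$$e^{-\eta k^2/2-k^2/8\tau^2+igk^3/12}\iint\frac{dp\,dv}{2\pi\tau}\,e^{-2\eta p^2-v^2/2+ipv/\tau+igkp^2}.$$

Integrating over $v$ and letting $\eta\to0$ gives Eq. (B1).

**Identification.** Let $\psi(p)=(2\pi\tau^2)^{-1/4}e^{-p^2/4\tau^2}$ and $\hat x=i\,d/dp$. Since $X_g=e^{ig\hat p^3/3}\,\hat x\,e^{-ig\hat p^3/3}$,

$$\langle\psi|e^{ikX_g}|\psi\rangle=\int dp\,\psi(p+k/2)\,\psi(p-k/2)\,e^{ig(kp^2+k^3/12)}.$$

This equals the right side of Eq. (B1). Lévy's continuity theorem now gives the convergence in distribution stated in Eq. (8).

## Appendix C: Evaluation of the Bell criterion

The variable $X_0$ is Gaussian with mean zero and standard deviation $1/(2\tau)$. For $g=1,2$, the density of $X_g$ is

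$$\rho_g(y)=\frac1{2\pi}\left|\int dp\,\psi(p)\,e^{i(gp^3/3-yp)}\right|^2 .$$

Shifting the contour in the Airy integral [21] gives, for $\alpha>0$,

$$\int dt\,e^{it^3/3-\alpha t^2+izt}=2\pi\,e^{\alpha z+2\alpha^3/3}\,\mathrm{Ai}(z+\alpha^2).$$

With $\alpha=1/(4\tau^2g^{2/3})$ and $y'=g^{-1/3}y$, it follows that

$$\rho_g(y)=\frac{\sqrt{2\pi}}{\tau g^{2/3}}\,e^{-2\alpha y'+4\alpha^3/3}\,\mathrm{Ai}^2(\alpha^2-y').\tag{C1}$$

Write $c=2^{1/3}$ and $y_+=\max(y,0)$. The function $f$ is bounded and continuous, so the averages in Eq. (3) converge as $N\to\infty$. For ideal detection, the limit of the numerator is at most

$$L=2\langle(c-X_1)_+\rangle+\langle(X_0-\tau^{-1/2})_+\rangle,$$

and the limit of the denominator is

$$R_W=\big\langle\min\{(2c-\tau^{-1/2}-X_2)_+,\,W\}\big\rangle.$$

Now let $\tau\to\infty$. The Gaussian tail in $L$ is at most $e^{-2\tau}/(2\tau)$. The function $\mathrm{Ai}(z)$ decays faster than any exponential as $z\to+\infty$, so dominated convergence applies to Eq. (C1) on any half-line bounded above. Therefore

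$$\tau L\to2\sqrt{2\pi}\,G(c),$$

$$\tau R_W\to\frac{\sqrt{2\pi}}{2^{2/3}}\int dy\,\min\{(2c-y)_+,W\}\,\mathrm{Ai}^2(-2^{-1/3}y).$$

As $W\to\infty$, the last expression increases to $\sqrt{2\pi}\,G(2^{2/3}c)=\sqrt{2\pi}\,G(2)$.

The function $G$ has the closed form

$$G(s)=\tfrac13\left[2s^2\mathrm{Ai}^2(-s)+2s\,\mathrm{Ai}'^2(-s)-\mathrm{Ai}(-s)\,\mathrm{Ai}'(-s)\right].$$

Indeed, by $\mathrm{Ai}''(z)=z\,\mathrm{Ai}(z)$, the right side has second derivative $\mathrm{Ai}^2(-s)$, and it vanishes together with its first derivative as $s\to-\infty$. The Maclaurin series of the Airy function [21] gives:

| $s$ | $\mathrm{Ai}(-s)$ | $\mathrm{Ai}'(-s)$ | $G(s)$ |
|---|---|---|---|
| $2^{1/3}$ | 0.51863 | 0.14555 | 0.2773 |
| $2$ | 0.22741 | 0.61826 | 0.6007 |

Hence $2G(2^{1/3})/G(2)<0.924$. We fix first $W$ and then $\tau$ so that $L/R_W<0.925$.

The function $f$ has Lipschitz constant $N^{-1/3}$. By Eq. (2), imperfections with $\Delta\le\kappa N^{1/3}$ change each average by at most $12\kappa$. Choosing $\kappa$ small and $N_0$ large gives $\mathcal E_{\rm Bell}\le0.93$, with denominator at least $R_W/2$.

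For the CHSH statement, use $|y|=2y_+-y$. The means $\langle X_g\rangle=g\tau^2$ are linear in $g$, so the linear terms cancel in the combination

$$\begin{aligned}V&=\langle|2c-\tau^{-1/2}-X_2|\rangle-2\langle|c-X_1|\rangle-\langle|X_0-\tau^{-1/2}|\rangle\\&=2(R_\infty-L)>0,\end{aligned}$$

where $R_\infty\ge R_W$ denotes the average without the cap. Take $P=P_0N^{1/3}$. As $P_0\to\infty$, the distance to the nearest multiple of $P_0$ increases to the absolute value. For a sufficiently large fixed $P_0$, Eq. (4) therefore gives

$$\lim_{N\to\infty}\mathcal B\ge2+\frac{2V}{P_0}$$

for ideal detection. The imperfections reduce $\mathcal B$ by at most $192\kappa/P_0$. Decreasing $\kappa$ and increasing $N_0$ if necessary completes the proof of Theorem 1. ∎

## Appendix D: Correlations and preparation of the comb state

**Correlations.** The settings (11) satisfy $h_a^2=1+t^2$, with $t=\pi/(2\ell^2)$. The average of $h_a$ and $h_b$ is $\sigma_z+(g-1)t\sigma_y$. For $w,w',\varepsilon=O(N^{-1/2})$, and with $r$ and $s$ as above,

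$$\ln\langle w'|M|w\rangle=-\tfrac12(r+\varepsilon)^2-\tfrac12\varepsilon^2t^2-2i(g-1)t\varepsilon s+O(N^{-3/2}).$$

The $n$th harmonic in Eq. (4) corresponds to $\varepsilon=n\ell/\sqrt N$. Inserting the state (10) in Eq. (1) gives

$$\langle e^{i\varepsilon Y_{ab}}\rangle\to\frac{e^{-n^2\pi^2/8\ell^2}}Z\sum_{j,j'}\bar\zeta_{j'}\zeta_j\,e^{-\ell^2(j-j'+n)^2/2}\,e^{-i\pi(g-1)n(j+j')/2},\tag{D1}$$

where $Z$ is the double sum at $n=0$.

Let $\vartheta=2\sum_{m\ge1}e^{-\ell^2m^2/2}$. The terms with $j'\ne j+n$ have total modulus at most $K\vartheta$, and $|Z-K|\le K\vartheta$. For odd $n$ we have $n^2\equiv1\pmod4$, so the term with $j'=j+n$ equals

$$e^{-i(-1)^j\pi/4}\left[-i(-1)^j\right]^{g-1}.$$

For either parity of $j$, its real part is $1/\sqrt2$ when $g=0,1$ and $-1/\sqrt2$ when $g=2$. There are $(K-n)_+$ such terms.

The series (4) converges uniformly and its weights sum to 1. Thus, whenever the numerator below is positive,

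$$\lim_{N\to\infty}\mathcal B\ge\frac{2\sqrt2\,F-4\vartheta}{1+\vartheta},\qquad F=\frac8{\pi^2}\sum_{\substack{n\text{ odd}\\0<n<K}}\left(1-\frac nK\right)\frac{e^{-n^2\pi^2/8\ell^2}}{n^2}.\tag{D2}$$

As $K,\ell\to\infty$, we have $F\to1$ and $\vartheta\to0$. For $K=12$ and $\ell=6$, the first three terms of the sum exceed $0.8857$, $0.0612$ and $0.0099$, and $\vartheta<10^{-7}$. This gives the value 2.19 quoted above.

By Eqs. (2) and (4), the imperfections reduce $\mathcal B$ by at most $192\Delta/P<31\,\ell\Delta/\sqrt N$, for any state. This proves the first part of Theorem 2.

**Preparation.** Twisting and rotations are known to give full control of symmetric states [22]. We need a pulse number that does not depend on $N$, and obtain it from the twisting echo of Ref. [23].

Identify the symmetric state having $n$ atoms in $|1\rangle$ with the Fock state $|n\rangle$ of an oscillator $\hat b$, and extend the spin operators by zero for $n>N$. The state $|y/\sqrt N\rangle^{\otimes N}$ converges in norm to the coherent state of amplitude $iy$. Hence $|\Phi_N\rangle$ converges to a fixed unit vector $|\Phi_\infty\rangle$.

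Let $\hat S_+=\hat S_x+i\hat S_y$. On each Fock state,

$$2\hat S_+/N\to1,\qquad2\hat S_z/\sqrt N\to\hat Q\equiv\hat b+\hat b^\dagger .$$

The first sequence is uniformly bounded, so it converges strongly, and the same holds for its adjoint. Finite combinations of Fock states form a core for $\hat Q$, so $e^{2i\gamma\hat S_z/\sqrt N}\to e^{i\gamma\hat Q}$ strongly for each real $\gamma$ [24].

For the twisting pulse $U=e^{-i\gamma\hat S_z^2/\sqrt N}$ one has exactly

$$U^\dagger\hat S_+U=\hat S_+\,e^{i\gamma(2\hat S_z+1)/\sqrt N}.$$

A twist, a rotation by the angle $2u/N$, and the reversed twist therefore converge strongly:

$$U^\dagger e^{-iu(e^{i\varphi}\hat S_++\text{h.c.})/N}\,U\;\to\;e^{-iu\cos(\gamma\hat Q+\varphi)}.\tag{D3}$$

Rotations about $x$ act as $e^{i\theta\hat b^\dagger\hat b}$ up to a phase. They replace $\hat Q$ in Eq. (D3) by an arbitrary quadrature.

The real span of the resulting generators is the Hermitian part of the algebra spanned by the displacement operators, which acts irreducibly. By von Neumann's bicommutant theorem and Kaplansky's density theorem [24], every bounded Hermitian operator $H$ is a strong limit of uniformly bounded elements of this span. The Trotter formula then shows that $e^{-iH}$ is a strong limit of finite products of the gates (D3).

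Choose $H$ so that $e^{-iH}$ maps the vacuum to $|\Phi_\infty\rangle$. For any $\delta'>0$, some fixed finite product prepares $|\Phi_\infty\rangle$ with norm error below $\delta'$. For all large $N$, the corresponding spin pulses prepare $|\Phi_N\rangle$ with norm error below $2\delta'$, up to a phase. This changes $\mathcal B$ by at most $16\delta'$, which completes the proof of Theorem 2. ∎

## Appendix E: Local model for coarse detection

A condensate with $2j$ atoms carries spin $j$. A measurement along $\mathbf n$ returns the counts $(j+m,\,j-m)$ plus Gaussian noise.

Compare this with the following procedure. The observer measures $j$ and then performs the coherent-state measurement $\frac{2j+1}{4\pi}|\mathbf\Omega\rangle\langle\mathbf\Omega|\,d\mathbf\Omega$, whatever the setting. The output is $(j+\tilde m,\,j-\tilde m)$ plus the same noise, with $\tilde m=(j+1)\,\mathbf n\cdot\mathbf\Omega$. The values of $j$ and $\mathbf\Omega$ on the two sides serve as hidden variables, so these statistics are local.

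By rotational symmetry about $\mathbf n$, the effects of this procedure are diagonal in $m$. It is therefore equivalent to measuring $(j,m)$ and then drawing $(1+\mathbf n\cdot\mathbf\Omega)/2$ from the beta distribution with parameters $j+m+1$ and $j-m+1$. The moments of that distribution give

$$\langle\tilde m\rangle=m,\qquad\operatorname{Var}\tilde m\le\frac{(j+1)^2}{2j+3}\le\frac{N+2}4.$$

The two Gaussian output distributions have centers a distance $\sqrt2\,|\tilde m-m|$ apart. Their total variation distance is at most $|\tilde m-m|/(\sigma\sqrt\pi)$. Averaging over $\tilde m$ and adding the contributions of both observers gives $\sqrt{(N+2)/\pi}/\sigma$. Each of the four correlators changes by at most twice this amount, which proves Proposition 3. ∎
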